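# Crystalline order in elliptic integrable turbulence: space-resolved statistics of the genus one soliton condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the genus one bound-state soliton condensate of the focusing nonlinear Schrödinger equation (fNLSE), which models the turbulence produced by modulational instability of the elliptic dn wave. Realizing the condensate as a thermodynamic limit of random-phase finite-gap solutions, we prove that it has crystalline order. It carries a lattice whose position is conserved in time. At fixed lattice position, the mean intensity and the fourth moment are nonconstant periodic functions of $x$, which we find in closed form. Their period averages give the known kurtosis of the condensate. It follows that the intensity autocorrelation has Bragg peaks and does not tend to one at large distance. We also construct random perturbations of the dn wave, uniformly small on the whole line, whose long-time averages under the fNLSE converge to these periodic profiles.

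## 1. Introduction

Modulational instability (MI) turns a regular wave train into a strongly fluctuating field. Its standard model is the fNLSE

$$i\psi_t+\psi_{xx}+2|\psi|^2\psi=0. \tag{1.1}$$

Since (1.1) is integrable, the resulting *integrable turbulence* [1] remembers its initial state. Agafontsev and Zakharov studied it numerically for noisy plane waves [2] and noisy dn waves [3]. For weakly overlapping solitons in the dn wave, they observed that the field stays close to a collection of solitons with rare collisions.

Gelash et al. [4] modelled the plane wave case by a critically dense soliton gas. Such gases, called *soliton condensates*, were defined by El and Tovbis [5] through a thermodynamic limit of finite-gap solutions. Agafontsev, Congy, El, Randoux, Roberti and Suret [6] then showed numerically that the genus one bound-state condensate reproduces the late-time statistics of the unstable dn wave. They computed its kurtosis from the averaged conservation laws of [7, 8]. In [6] the final state is regarded as spatially homogeneous, and the intensity autocorrelation $g^{(2)}(x)$ is stated to tend to one at large distance.

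Later analytical work also concerns homogeneous statistics. Congy and El [9] obtained the intensity distribution for a class of bound-state gases from an ansatz, and named correlation functions as the next problem. Charnay et al. [10] studied intensity correlations on ballistic scales. Neither addresses order on the scale of the soliton spacing. For the Korteweg–de Vries equation the genus one condensate is itself a cnoidal wave [11], but the fNLSE condensate has random soliton phases and fluctuations of order one.

In this paper we show that the lattice of the dn wave survives these fluctuations, and we compute how much of it survives. Theorem 3.1 replaces the two averaged moments of [6] by explicit functions of position. Corollary 3.2 gives long-range order. Theorem 3.4 derives the same profiles from the fNLSE evolution of a class of random perturbations, without assuming that the phases randomize.

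We use separated variables on the isospectral torus [12, 13]. The reduction of torus averages to determinants goes back to Flaschka, Forest and McLaughlin [14], and its use for Fourier coefficients to Smirnov [15]. The main new step is an exact factorization of the determinant for bound-state spectra, followed by its evaluation at infinite genus.

Section 2 defines the ensemble, Section 3 states and derives the results, and Section 4 discusses their scope. The Appendix contains the supporting proofs.

## 2. Cnoidal waves, finite-gap ensembles and soliton condensates

### 2.1 Cnoidal waves

Fix $0<\eta_1<\eta_2$. The dn solution of (1.1) is $e^{i\Omega t}\psi_{\rm dn}(x)$, where

$$\psi_{\rm dn}=\nu\,{\rm dn}(\nu x;m),\quad \nu=\eta_1+\eta_2,\quad m=\frac{4\eta_1\eta_2}{\nu^2},\quad \Omega=2(\eta_1^2+\eta_2^2).$$

Put $\tilde m=\eta_1^2/\eta_2^2$, $K=K(\tilde m)$, $K'=K(1-\tilde m)$ and

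$$k_0=\frac{\pi\eta_2}{K},\quad H=\frac{\pi K'}{2K},\quad \gamma=\eta_2^2-\eta_1^2,\quad w_0^2=\eta_2^2\Big(1-\frac{E(\tilde m)}{K}\Big).$$

The wavenumber is $k_0$ and the mean intensity is $\mathcal N=\eta_1^2+\eta_2^2-2w_0^2$. We shall use the classical identities

$$\psi_{\rm dn}^2=\mathcal N+k_0^2\sum_{n\ge1}\frac{n\cos nk_0x}{\sinh nH},\qquad \psi_{\rm dn}^4=\frac{2\Omega}{3}\psi_{\rm dn}^2-\frac16(\psi_{\rm dn}^2)''-\frac{\gamma^2}{3}. \tag{2.1}$$

### 2.2 Random-phase finite-gap solutions

Let $N=2M$, $a_0=0$ and $\eta_1=a_1<\dots<a_N=\eta_2$. We consider solutions whose Zakharov–Shabat spectrum has branch points $\lambda=\pm ia_j$. In the variable $z=-i\lambda$ the spectral curve is

$$y^2=\prod_{j=1}^N(z^2-a_j^2),\qquad y\sim z^N\ \text{ on the first sheet}.$$

The *bands* are $\Gamma_i=[a_{2i-1},a_{2i}]$, $1\le i\le M$. The *gaps* are $\Delta_j=[a_{2j},a_{2j+1}]$, $0\le j<M$. Values on the real axis are limits from above, and $C_j$ is the path from $-a_j$ to $a_j$ along its upper side.

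Write $G^\sharp(z)=\overline{G(-\bar z)}$. The isospectral set $\mathcal T$ consists of the polynomial matrices

$$L=\begin{pmatrix}F&G\\G^\sharp&-F\end{pmatrix},\quad F=F^\sharp=z^N+\dots,\quad G=\psi z^{N-1}+\dots,\quad F^2+GG^\sharp=y^2 .$$

It carries the commuting flows

$$\partial L=[U,L],\qquad U=\text{polynomial part of } cz^lL/y,\qquad c\in i^{\,l-1}\mathbb R. \tag{2.2}$$

The choice $cz^l=i$ rotates the phase of $\psi$. The choices $z$ and $2iz^2$ give the $x$ and $t$ flows, along which $\psi$ solves (1.1) [12]. For $N=2$ one obtains the translates and phase rotations of the dn wave. A hat will mark objects belonging to $N=2$.

Set

$$A=F+\tfrac12(G-G^\sharp),\qquad B=\tfrac12(G+G^\sharp),\qquad\text{so that}\quad AA^\sharp+B^2=y^2 .$$

The zeros $\mu_j$ of $A$ define $N$ points $(\mu_j,-B(\mu_j))$ on the curve. For $d\varphi=r\,dz/y$, with $r$ a polynomial, put

$$Z_\varphi=\sum_j\int_{a_j}^{\mu_j}d\varphi ,$$

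continued along $\mathcal T$ from the base point $A=\prod(z-a_j)$, $B=0$. We write $[z^{-1}]$ for the coefficient of $z^{-1}$ at infinity. The following lemma is proved in Appendix A.

**Lemma 2.1.** *The set $\mathcal T$ is an $N$-torus. It has a basis of cycles on which $Z_\varphi$ has periods $2\int_{C_j}d\varphi$. The $Z_\varphi$ with $\deg r<N$ are flat coordinates, in which the flows are the translations $\partial Z_\varphi=2c\,[z^{-1}]z^l\varphi'$. If all $\int_{C_j}d\varphi$ lie in $\pi\mathbb Z$, the uniform average over $\mathcal T$ satisfies*

$$\langle e^{iZ_\varphi}\rangle=\frac{\det\big[\int_{C_j}\cos(\varphi-\varphi(a_j))\,z^{l-1}dz/y\big]_{j,l=1}^N}{\det\big[\int_{C_j}z^{l-1}dz/y\big]_{j,l=1}^N}. \tag{2.3}$$

We need the following integrals. Each vanishes at $z=0$, and each $r$ is a real polynomial.

- $dV_j=r\,dz/y$, with $r$ even, $\deg r<N$ and $\int_{\Delta_i}dV_j=\delta_{ij}$.
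- $dW_k^\pm=ir\,dz/y$, with $r$ even ($+$) or odd ($-$), $\deg r<N$ and $\int_{\Gamma_i}dW_k^\pm=\delta_{ik}$.
- $df_q=r\,dz/y$ for $q=1,3$, with $r$ even, zero integrals over all gaps, and $f_q'=qz^{q-1}+c_qz^{-2}+\dots$.
- $d\Theta=r\,dz/y$, with $r$ odd, zero integrals over all bands, and $\Theta'=2z+c_2z^{-3}+\dots$.

They exist and are unique, because a nonzero polynomial in $z^2$ of degree less than $M$ cannot change sign in $M$ disjoint positive intervals. The term $z^{-1}$ is absent from $\Theta'$ because its coefficient is proportional to the sum of the band integrals.

The integrals $V_j$, $W_k^-$ and $f_q$ satisfy $\varphi(-\bar z)=-\overline{\varphi(z)}$, so $\int_{C_l}d\varphi=2\operatorname{Re}\varphi(a_l)$. Consequently the *gap angles* $\frac\pi2Z_{V_j}$ and the *band angles* $\frac\pi2Z_{W_k^-}$ have a triangular period matrix with nonzero entries $2\pi$. They identify $\mathcal T$ with $(\mathbb R/2\pi\mathbb Z)^N$. By parity, the $t$ flow and phase rotations leave the gap angles fixed.

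Define the **lattice phase** $\Phi$ by

$$u=\tfrac\pi2V_0=\text{const}+\frac{k_N}{2z}+\dots,\qquad \Phi=(M-1)\pi-Z_u .$$

Then $\Phi_x=k_N$ and $\Phi_t=0$.

The functions $Z_{f_q}$ and $Z_\Theta$ are single-valued on $\mathcal T$. Let $\{\cdot\}$ denote the average over phase rotations, and put $\mathcal E=|\psi|^4+\operatorname{Re}(\bar\psi\psi_{xx})$. Appendix A shows that

$$\{\partial_xZ_{f_1}\}=2c_1-|\psi|^2,\quad \{\partial_xZ_{f_3}\}=2c_3-\tfrac34\mathcal E,\quad \{\partial_tZ_\Theta\}=i(|\psi_x|^2-\mathcal E+4c_2). \tag{2.4}$$

### 2.3 The condensate limit

Let $h$ and $e^{-\ell}$ be the largest and smallest of the lengths $a_{j+1}-a_j$, $1\le j<N$. We let $N\to\infty$ under the condition

$$h\,\ell^4\to0. \tag{2.5}$$

For example, if $h=O(1/N)$, bands or gaps may be as narrow as $\exp(-o(N^{1/4}))$. No regular spacing is required.

Appendix B shows that $k_N\to k_0$, $c_1\to\hat c_1$, $c_3\to\hat c_3$ and $c_2\to0$. It also shows that the density of states $-\pi^{-1}d\operatorname{Im}f_1$ converges to

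$$\frac{(z^2-w_0^2)\,dz}{\pi\sqrt{(z^2-\eta_1^2)(\eta_2^2-z^2)}}.$$

This is the density of the genus one condensate used in [6].

## 3. Genus one soliton condensate as a crystal

### 3.1 Mean intensity, local kurtosis and long-range order

Let $P_q^N(\phi)=\langle|\psi|^q\mid\Phi=\phi\rangle$ be the average over all angles except the lattice phase. Define

$$D_n=\frac{nH}{\sinh nH}\quad(n\text{ even}),\qquad D_n=\frac{\pi}{2K'\tilde m^{1/4}}\,\frac{nH}{\sinh nH}\quad(n\text{ odd}). \tag{3.1}$$

**Theorem 3.1.** *Under (2.5), $P_2^N(k_0x)\to P_2(x)$ uniformly, and $P_4^N(k_0x)\to P_4(x)$ weakly as measures on a period, where*

$$P_2(x)=\mathcal N+k_0^2\sum_{n\ge1}D_n\,\frac{n\cos nk_0x}{\sinh nH}, \tag{3.2}$$

$$P_4(x)=\frac{2\Omega}{3}P_2(x)-\frac16P_2''(x)+\frac{2\gamma^2}{3}. \tag{3.3}$$

By comparison with (2.1), turbulence multiplies the $n$th harmonic of both moments by the positive Debye–Waller factor $D_n$, and adds $\gamma^2$ to the fourth moment. The period average of (3.3) is

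$$2\Big(\eta_1^4+\tfrac23\eta_1^2\eta_2^2+\eta_2^4-\tfrac43(\eta_1^2+\eta_2^2)w_0^2\Big).$$

Dividing by $\mathcal N^2$ recovers the kurtosis formula of [6].

Now let $g_N^{(2)}(x)=\langle|\psi(x)|^2|\psi(0)|^2\rangle/\langle|\psi|^2\rangle^2$, with all angles random. By Theorem 3.1 these positive-definite functions are uniformly bounded. They therefore have weak-$*$ limit points, each with a continuous positive-definite representative.

**Corollary 3.2.** *For every limit point $g^{(2)}$, the difference $g^{(2)}-g_B$ is positive definite, where*

$$g_B(x)=1+\frac{k_0^4}{2\mathcal N^2}\sum_{n\ge1}\frac{n^2D_n^2}{\sinh^2nH}\cos nk_0x .$$

*Thus the Fourier transform of $g^{(2)}$ has an atom at every $nk_0$, and $\limsup_{x\to\infty}g^{(2)}(x)\ge g_B(0)>1$.*

*Proof.* Functions of $\Phi$ form a translation-invariant subspace of $L^2(\mathcal T)$, and $P_2^N(\Phi)$ is the projection of $|\psi|^2$ onto it. The autocorrelation of $|\psi|^2$ is therefore that of $P_2^N(\Phi)$ plus a positive-definite function. Passing to the limit proves the first claim.

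For the last claim, average $g^{(2)}$ over long intervals against a Fejér kernel in $k_0x$. This kernel is nonnegative, has mean one and has nonnegative Fourier coefficients. Then let its order tend to infinity. ∎

The main example of [3, 6] has $k_0=1$ and $H=1.6$, so that $\eta_1\approx0.405$, $\eta_2\approx0.585$ and $\tilde m\approx0.48$. Here $D_1\approx0.68$ and $D_2\approx0.26$, and the series give:

| | Crest of the lattice | Trough | Whole period |
|---|---|---|---|
| Mean intensity | 0.66 | 0.082 | 0.33 |
| Kurtosis | 1.3 | 7.8 | 2.25 |

The local kurtosis in the table is $P_4/P_2^2$. For this example $g_B(0)\approx1.39$.

### 3.2 Fourier coefficients of the moments

Put

$$b_n^{(1)}=\frac{k_0}{\sinh nH},\qquad b_n^{(3)}=\Big(\frac\Omega4-\frac{n^2k_0^2}{8}\Big)b_n^{(1)}. \tag{3.4}$$

**Proposition 3.3.** *For $n\ge1$ and $q=1,3$, we have $\langle iZ_{f_q}e^{-in\Phi}\rangle\to-\frac12b_n^{(q)}D_n$.*

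*Proof of Theorem 3.1.* Integration by parts on $\mathcal T$ gives

$$\langle e^{-in\Phi}\partial_xZ_{f_q}\rangle=nk_N\langle iZ_{f_q}e^{-in\Phi}\rangle.$$

By (2.4) and Proposition 3.3,

$$\langle|\psi|^2e^{-in\Phi}\rangle\to\rho_n:=\frac{k_0^2\,nD_n}{2\sinh nH},\qquad \langle\mathcal Ee^{-in\Phi}\rangle\to\Big(\frac\Omega3-\frac{n^2k_0^2}{6}\Big)\rho_n .$$

The means $\langle|\psi|^2\rangle=2c_1$ and $\langle\mathcal E\rangle=\frac83c_3$ converge to their values for the dn wave. There $\mathcal E=\Omega\psi_{\rm dn}^2-\psi_{\rm dn}^4$, so by (2.1) the limits are $\mathcal N$ and $(\Omega\mathcal N+\gamma^2)/3$.

The measure conditioned on $\Phi$ is invariant in time. The last identity in (2.4) therefore gives

$$\langle|\psi_x|^2-\mathcal E\mid\Phi\rangle=-4c_2\to0 .$$

Since $|\psi|^4=\mathcal E+|\psi_x|^2-\frac12(|\psi|^2)_{xx}$, all Fourier coefficients of $P_2^N$ and $P_4^N$ converge to those of (3.2) and (3.3). Positivity gives weak convergence.

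These relations also bound the means of $|\psi_x|^2$ and $|\psi|^4$, and hence the $L^1$ norm of $(P_2^N)''$. So $P_2^N$ converges uniformly. ∎

### 3.3 Evaluation of the determinant

We now prove Proposition 3.3. Take $\varphi=nu+sf_q$ with $s$ real, and on $[0,\eta_2]$ write

$$\varphi=\frac{n\pi}{2}+\delta+i\beta .$$

Here $\delta$ vanishes on the bands, while $\beta$ is constant on each gap and zero on $\Delta_0$.

**Factorization.** Let $\Lambda_j(r)=\int_{C_j}\cos(\varphi-\varphi(a_j))\,r\,dz/y$ and $\Lambda_0=0$. The reflection $z\mapsto-\bar z$ conjugates $y$. It also conjugates the cosine and multiplies it by $(-1)^n$. For real $r$ we therefore have

- $\Lambda_j=2\operatorname{Re}\int_0^{a_j}$ if $r$ has the parity of $n$;
- $\Lambda_j=2i\operatorname{Im}\int_0^{a_j}$ if $r$ has the opposite parity.

Moreover $\varphi(a_{2j})=\varphi(a_{2j+1})$ for $j\ge1$. Hence, for every $j\ge0$, the difference $\Lambda_{2j+1}-\Lambda_{2j}$ equals $2\int_{\Delta_j}\cos\delta\;r\,dz/y$ in the first case and vanishes in the second. After these row operations, both matrices in (2.3) are block triangular.

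Let $W_k=W_k^-$ for even $n$ and $W_k=W_k^+$ for odd $n$. Set

$$T_{ik}=\operatorname{Re}\int_0^{a_{2i}}\cos(\varphi-\varphi(a_{2i}))\,dW_k .$$

On the monomials $r_l$ of parity opposite to $n$,

$$\det[\Lambda_{2i}(r_l)]=\det T\,\det\Big[2\int_{\Gamma_i}r_l\,dz/y\Big].$$

The remaining determinants are Vandermonde integrals. Introduce random points $\xi_j\in\Delta_j$ and $\zeta_i\in\Gamma_i$, with respective densities proportional to

$$\frac{\prod_{i<j}(\xi_j^2-\xi_i^2)}{\prod_j|y(\xi_j)|},\qquad \prod_{i<j}(\zeta_j^2-\zeta_i^2)\prod_i\frac{\zeta_i}{|y(\zeta_i)|}.$$

For odd $n$ the column parities are exchanged, which gives a sign $(-1)^M$. The definition of $\Phi$ contributes $(-1)^{n(M-1)}$. We obtain the exact formula

$$\langle e^{-in\Phi+isZ_{f_q}}\rangle=Q\det T,\qquad Q=\begin{cases}\mathbb E\prod_j\cos\delta(\xi_j),&n\text{ even},\\[2pt] -\,\mathbb E\prod_j\xi_j\cos\delta(\xi_j)\cdot\mathbb E\prod_i\zeta_i^{-1},&n\text{ odd}.\end{cases} \tag{3.5}$$

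**The factor $Q$.** The normalized density of the $\xi_j$ is $\det[V_k'(\xi_j)]$. Thus $\xi_0$ has law $\frac2\pi du$, and for distinct $j,k\ge1$,

$$\operatorname{Cov}(\log\xi_j,\log\xi_k)=-\int_{\Delta_j}\log z\,dV_k\int_{\Delta_k}\log z\,dV_j .$$

Integration by parts bounds the first integral by $\eta_1^{-1}|\Delta_j|\sup_{\Delta_j}|\operatorname{Re}V_k-\mathbf 1_{j>k}|$. By B.2, this supremum is at most one, and it tends to zero for gaps at a fixed positive distance from each other. The diagonal variances sum to $O(h)$.

Hence $X=\prod_{j\ge1}\xi_j$ satisfies $\operatorname{Var}\log X\to0$. Since $\max X/\min X\le\eta_2/\eta_1$, the ratio $X/\mathbb EX$ is bounded and tends to one in probability. The same argument with $W_k^-$ applies to $Y=\prod_i\zeta_i$.

Antisymmetry of the Vandermonde determinant gives the Heine formulas

$$\mathbb E\prod_j(z^2-\xi_j^2)=yf_1',\qquad \mathbb E\prod_i(z^2-\zeta_i^2)=\frac{y\Theta'}{2z}.$$

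Evaluate them at $z=0$. For $N=2$ the first reads $\mathbb E\xi_0^2=\eta_1\eta_2\hat f_1'(0)$. Since $u\to\hat u$, $f_1'(0)\to\hat f_1'(0)$ and $\Theta''(0)\to2$, it follows that

$$(\mathbb EX)^2\sim\frac{|y(0)|}{\eta_1\eta_2},\qquad(\mathbb EY)^2\sim|y(0)|.$$

Finally, $\prod_{j\ge1}\cos\delta(\xi_j)\to1$ uniformly by B.3. Therefore

$$Q\to\frac2\pi\int_0^{\eta_1}\cos\hat\delta\,d\hat u\quad(n\text{ even}),\qquad Q\to-\frac{2}{\pi\sqrt{\eta_1\eta_2}}\int_0^{\eta_1}z\cos\hat\delta\,d\hat u\quad(n\text{ odd}). \tag{3.6}$$

**The factor $\det T$.** The differential $dW_k$ is real on bands and imaginary on gaps. Put

$$w_k=\operatorname{Re}W_k,\qquad t_{jk}=\int_{\Delta_j}\sin\delta\;d\operatorname{Im}W_k .$$

Then

$$T_{ik}=\int_{\eta_1}^{a_{2i}}\cosh(\beta(a_{2i})-\beta)\,dw_k-\sum_{j<i}\sinh\big(\beta(a_{2i})-\beta|_{\Delta_j}\big)\,t_{jk}.$$

Integrate by parts and subtract consecutive rows. This gives $\det T=\det[\delta_{ik}+\int_{\Gamma_i}\mathcal K_k\,d\beta]$, where

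$$\mathcal K_k(z)=\int_{\eta_1}^z\cosh(\beta(z)-\beta)\,w_k\,d\beta-\sum_{\Delta_j<z}\cosh\big(\beta(z)-\beta|_{\Delta_j}\big)\,t_{jk}.$$

Thus $\det T$ is a Fredholm determinant with measure $d\beta$ and kernel $\mathcal K(z,z')=\mathcal K_k(z)$ for $z'\in\Gamma_k$.

Let $w^{z'}$ be the Poisson integral in the upper half-plane of $\mathbf 1_{z>z'}$, extended from the positive axis as an odd function for even $n$ and as an even function for odd $n$. Let $\partial_\perp$ denote the upward normal derivative. By B.1–B.4, the kernel is uniformly bounded and converges, locally uniformly for $z'>\eta_1$, to

$$\mathbf 1_{z>z'}\sinh\big(\hat\beta(z)-\hat\beta(z')\big)+\cosh\hat\beta(z)\int_0^{\eta_1}\sin\hat\delta\;\partial_\perp w^{z'} .$$

The measures $d\beta$ converge weakly and are dominated by positive measures with an atomless limit. So the Fredholm series converges term by term, and Hadamard's inequality justifies summing the limits.

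The first term of the limiting kernel is a Volterra operator $\mathcal V$. It satisfies $\det(I+\mathcal V)=1$ and $(I+\mathcal V)1=\cosh\hat\beta$. The second term has rank one. Hence

$$\det T\to1+\int_0^{\eta_1}\sin\hat\delta\;\partial_\perp w\,dz, \tag{3.7}$$

where $w=\int w^{z'}d\hat\beta(z')$ is the Poisson integral of the corresponding odd or even extension of $\hat\beta$.

**Odd $n$.** Here $w=\operatorname{Im}(\hat\varphi-sz^q)$, so $\partial_\perp w\,dz=d\hat\delta-s\,d(z^q)$. Since $\hat\delta$ runs from $-n\pi/2$ to $0$, we have $\int\sin\hat\delta\,d\hat\delta=-1$. Thus

$$\det T\to-s\int_0^{\eta_1}\sin\hat\delta\;d(z^q).$$

Integrate by parts and use (3.6) and (D.1). The limit of (3.5) then has derivative at $s=0$ equal to

$$-\frac{2n}{\pi\sqrt{\eta_1\eta_2}}\Big(\frac\pi4\Big)^2b_n^{(1)}b_n^{(q)}=-\frac12b_n^{(q)}D_n .$$

**Even $n$.** The limit of $Q$ vanishes at $s=0$. By (D.1), its derivative there is $-\frac12\cos(n\pi/2)\,b_n^{(q)}$. So we only need (3.7) at $s=0$.

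The function $\hat u=u_1+iu_2$ maps the first quadrant conformally onto $(0,\pi/2)\times(0,H)$. In these coordinates $w$ is zero on the left and bottom sides, $nu_2$ on the right, and $nH$ on the top. Apply Green's identity to $w$ and

$$\frac{\sin n(u_1-\pi/2)\,\sinh n(H-u_2)}{\sinh nH}.$$

The result is

$$-\int_0^{\eta_1}\sin\hat\delta\;\partial_\perp w\,dz=\frac{\sinh nH-nH}{\sinh nH}+\frac{nH\,(1-\cos\frac{n\pi}2)}{\sinh nH}.$$

Thus (3.7) equals $\cos(n\pi/2)D_n$, and the derivative of the limit is again $-\frac12b_n^{(q)}D_n$.

To finish, extend $\delta$ and $\beta$ affinely to complex $s$. The same estimates show that (3.5) is locally bounded in $s$, uniformly in $N$. By Vitali's theorem, differentiation at $s=0$ commutes with the limit. This proves Proposition 3.3. ∎

### 3.4 Long-time development of the MI

We now obtain the profiles from the evolution of a perturbed dn wave. In addition to (2.5), assume that the gaps are narrow:

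$$\sum_{j\ge1}\big(|\Delta_j|/\min_i|\Gamma_i|\big)^{1/2}\to0. \tag{3.8}$$

Bands of order $N^{-1}$ and gaps of order $N^{-4}$ satisfy both conditions. Let $L_*\in\mathcal T$ be given by

$$A=(z+a_1)(z+a_N)\prod_{j=1}^{M-1}(z-a_{2j})(z+a_{2j+1}),\qquad B=0 .$$

At $x=t=0$, take the band angles equal to those of $L_*$ and set $\Phi=0$. Choose the other $M-1$ gap angles independently and uniformly; they play the role of the phases of the noise. Rescale the resulting solution to

$$\Psi_N(x,t)=c\,\psi(cx,c^2t),\qquad c=k_0/k_N\to1 .$$

This is again a solution of (1.1).

**Theorem 3.4.** *Under (2.5) and (3.8),*

$$\sup_{x\in\mathbb R}|\Psi_N(x,0)-\psi_{\rm dn}(x)|\to0$$

*uniformly over realizations. If, for each $N$, the vector $(a_2,\dots,a_{N-1})$ avoids a certain set of Lebesgue measure zero, then*

$$\lim_{N\to\infty}\ \lim_{t_1\to\infty}\frac1{t_1}\int_0^{t_1}\mathbb E|\Psi_N(x,t)|^q\,dt=P_q(x),\qquad q=2,4,$$

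*with convergence in $N$ as in Theorem 3.1.*

*Proof.* The first claim is proved in Appendix C.

The functions $|\psi|^q$ contain only those characters of $\mathcal T$ that are invariant under phase rotation. Appendix C shows that, outside a null set, every such character involving a band angle has nonzero frequency in $t$. Time averaging removes these characters. The expectation then removes those involving any gap angle other than $\Phi$. The inner limit is therefore $c^qP_q^N(k_0x)$, and Theorem 3.1 applies. ∎

## 4. Conclusions

The genus one soliton condensate has broken translation symmetry. Its ensemble is homogeneous when the lattice position is averaged over, but the time evolution does not perform this average. The MI of Theorem 3.4 reduces every harmonic of the intensity by an explicit factor and destroys none of them. The local kurtosis can differ greatly from the single value found in [6]. Formulas (3.2) and (3.3) can be tested in simulations or fibre experiments by omitting the spatial average.

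The results have three limits of scope.

1. They concern the finite-gap condensate under (2.5). We have not proved its equivalence with the $N$-soliton ensemble simulated in [6].
2. The perturbations in Theorem 3.4 are real and finite-gap, and their size tends to zero. Generic complex noise is not covered, and noise of fixed size may destroy the order at very large distances.
3. Corollary 3.2 gives lower bounds for the Bragg weights. We have not shown that $g^{(2)}-g_B$ decays.

It is natural to expect quasicrystalline order in condensates of higher genus.

## Appendix

### A. The isospectral torus

**Topology.** Allow distinct complex $a_j$ with $\operatorname{Re}a_j>0$, and put $y^2=\prod(z-a_j)(z+\bar a_j)$.

The map $(F,G)\mapsto F^2+GG^\sharp$ is proper, since on the imaginary axis its value is $|F|^2+|G|^2$. When $y^2$ has simple zeros, $F,G,G^\sharp$ have no common zero. Then $F$ is coprime to a linear combination of $G$ and $G^\sharp$, and Bézout's identity shows that the map is a submersion. By Ehresmann's theorem, the sets $\mathcal T$ form a locally trivial family.

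Take $a_j=ij+\epsilon$ and $F_0=\prod_j(z-ij)$. Write

$$\frac F{F_0}=1+\epsilon\sum_j\frac{ip_j}{z-ij},\qquad\frac G{F_0}=\epsilon\sum_j\frac{g_j}{z-ij},\qquad p_j\in\mathbb R,\ g_j\in\mathbb C .$$

Comparing double and simple poles in the defining equation gives $p_j^2+|g_j|^2=1+O(\epsilon^2)$ and $p_j=O(\epsilon)$. By the implicit function theorem, for small $\epsilon$ the set $\mathcal T$ is a torus with coordinates $\arg g_j$. On it,

$$\mu_j=ij-\epsilon\operatorname{Re}g_j+O(\epsilon^2),\qquad B(\mu_j)=i\epsilon F_0'(ij)\operatorname{Im}g_j+O(\epsilon^2).$$

Thus the $j$th point runs once around the cycle lying over $[-\bar a_j,a_j]$.

Now move the real parts of the $a_j$ to their prescribed values, and then lower the imaginary parts proportionally to zero. The segments deform into the paths $C_j$. So the divisor map from $\mathcal T$ to the symmetric power of the affine curve is homotopic, with base point fixed, to the product of the cycles over the $C_j$. This gives the periods in Lemma 2.1.

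**Flows.** Put $A_U=U_{11}+\frac12(U_{12}-U_{21})$ and $B_U=\frac12(U_{12}+U_{21})$. Equation (2.2) gives $\partial A=2A_UB-2B_UA$. Hence $\partial\mu_j=(2A_Uy/A')(\mu_j)$, and summing residues gives

$$\partial Z_\varphi=[z^{-1}]\,2A_U\varphi'\,y/A. \tag{A.1}$$

This extends to multiple zeros by continuity.

Since $A_Uy/A=cz^l+O(z^{-1})$, we obtain the stated constant velocities when $\deg r<N$. For $0\le l<N$ they are linearly independent over $\mathbb C$, by triangularity. The closed forms $dZ_\varphi$ therefore identify $\mathcal T$ with the real span of these velocities modulo the period lattice. Their wedge product is a nonzero multiple of the uniform volume form.

Multiply this product by $e^{iZ_\varphi}$. The result is a closed holomorphic $N$-form on a covering of the symmetric power. The homotopy lifts to that covering when all $\int_{C_j}d\varphi\in\pi\mathbb Z$. By Stokes' theorem we may integrate over the product of cycles, which gives a determinant. Adding the contributions of the two sheets produces the cosine in (2.3).

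**Local densities.** Put $R=G^\sharp/(F+y)$ and $S=-R^\sharp$. Then

$$\frac yA=\frac{1-RS}{(1-R)(1-S)}=1+\sum_{l\ge1}(R^l+S^l).$$

Under phase rotations, $R$ transforms like $\bar\psi$ and $S$ like $\psi$. Hence

$$\{2A_Uy/A\}=2U_{11}+U_{12}R-U_{21}S .$$

The Riccati equation $R_x=-\bar\psi-2zR-\psi R^2$ gives

$$R=-\frac{\bar\psi}{2z}+\frac{\bar\psi_x}{4z^2}-\frac{\bar\psi_{xx}+|\psi|^2\bar\psi}{8z^3}+\dots$$

The entries $(U_{11},U_{12},U_{21})$ are $(z,\psi,-\bar\psi)$ for the $x$ flow and $i(2z^2+|\psi|^2,\ 2z\psi+\psi_x,\ \bar\psi_x-2z\bar\psi)$ for the $t$ flow. With $\mathcal M=\psi\bar\psi_x-\bar\psi\psi_x$, the respective values of $\{2A_Uy/A\}$ are

$$2z-\frac{|\psi|^2}z+\frac{\mathcal M}{4z^2}-\frac{\mathcal E}{4z^3}+\dots,\qquad i\Big(4z^2+\frac{\mathcal M}z+\frac{|\psi_x|^2-\mathcal E}{2z^2}+\dots\Big).$$

Substitution in (A.1) proves (2.4).

### B. Estimates in the condensate limit

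Let $J=[\eta_1,\eta_2]$ and $\varepsilon=\ell\sqrt h$, so that $\ell\varepsilon\to0$. Real harmonic functions in the upper half-plane are extended evenly to the lower one. Constants are independent of $N$ and locally uniform in $s$.

**B.1. Convergence of the integrals.** The following is a quantitative form of the familiar principle that densely placed small obstacles act as a solid boundary [16].

Let $\Sigma_N$ be the union of the bands and their mirror images, with $\Sigma=\pm J$. Alternatively, let $\Sigma_N$ be the closure of the complement of that union in $\mathbb R$, with $\Sigma=\mathbb R$. Suppose that

- $g$ is continuous, harmonic off $\Sigma$, and Hölder-$\frac12$ near $\pm J$;
- $g_N$ is continuous, harmonic off $\Sigma_N$, and equal to $g$ on $\Sigma_N$;
- $d=\sup|g_N-g|$ is finite.

Then $d\le C_g\varepsilon$.

Indeed, by the maximum principle $d$ is attained at a point of $\pm J$. Within distance $2h$ of this point lies an interval of $\Sigma_N$ of length at least $e^{-\ell}$. Its harmonic measure in the disc of radius $4h$, seen from the centre, is at least $c/\ell$. Hence $d\le(1-c/\ell)d+C_g\sqrt h$, which proves the claim.

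It follows that $\operatorname{Re}(u-\hat u)$, $\operatorname{Re}(f_q-\hat f_q)$ and $\operatorname{Im}(\Theta-z^2)$ are uniformly $O(\varepsilon)$ in the upper half-plane. By Schwarz reflection, derivatives converge near $(-\eta_1,\eta_1)$ and near infinity. This gives the limits of the coefficients used in Sections 2.3 and 3.3.

The function $\chi=\pi/2-\operatorname{Re}u$ is nonnegative and subharmonic in the right half-plane, and vanishes on the bands. We have

$$\chi\le C\varepsilon\ \text{ on }J,\qquad \chi\le C(\sqrt{\eta_1-z}+\varepsilon)\ \text{ on }\Delta_0 .$$

The maximum principle in a fixed half-disc gives $|\operatorname{Re}f_q|\le C\chi$. Thus $|\delta|\le C\chi$, and comparison of normal derivatives on the bands gives $|d\beta|\le C\,d\operatorname{Im}u$. Up to a constant factor, $d\operatorname{Im}u$ and $d\operatorname{Im}f_q$ are the distributional Laplacians of the real parts. They therefore converge weakly to their atomless hatted versions. In particular $\beta\to\hat\beta$ uniformly.

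**B.2. Step data.** The function $\operatorname{Re}V_k$ solves a Dirichlet problem with step data on the bands, and $w_k$ solves one with step data on their complement. Both lie in $[0,1]$ in the right half-plane. Squeeze the step between two smooth functions and apply B.1. On $J$, each function then approaches its step, uniformly in $k$, at any fixed positive distance from the jump. Likewise, if $\Gamma_k\to z'$, then $w_k\to w^{z'}$ locally uniformly away from $\pm z'$.

**B.3. The small gaps.** We show that

$$\sum_{j\ge1}\max_{\Delta_j}|\delta|^2\le C\ell\varepsilon\to0.$$

In the right half-plane,

$$\operatorname{Re}u(z)=\int\log\Big|\frac{z+v}{z-v}\Big|\,d\varsigma(v),$$

where $\varsigma\ge0$ is supported on the bands and has bounded mass. So, for $z\in J$, $\chi(z+ib)$ increases with $b>0$, and $\int_J|u'(z+ib)|\,dz\le C\log(1/b)$ for small $b$.

A subharmonic function bounded by one in a disc of radius $r$, and vanishing on a radius, is at most $C\sqrt{b/r}$ at distance $b$ from the centre. This slit estimate gives $\chi(a_{2j}+ib)\le C\sqrt{be^\ell}$. Therefore

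$$\sum_{j\ge1}\max_{\Delta_j}\chi\le CN\sqrt{be^\ell}+C\log(1/b).$$

Since $N\le Ce^\ell$, the choice $b=e^{-3\ell}$ bounds the sum by $C\ell$. Multiplying by $\max_J\chi\le C\varepsilon$ proves the claim.

**B.4. The coefficients $t_{jk}$.** The function $w_k$ is bounded and subharmonic in the right half-plane minus $[a_{2k},\infty)$. On the gaps to the left of $\Gamma_k$, its Riesz measure is a fixed multiple of $|dW_k|$.

A bounded subharmonic function has bounded Riesz mass in any disc whose double lies in its domain. So these gaps carry mass at most $C$ in each dyadic range $a_{2k}-z\in[2^{-l-1},2^{-l}]$. Near $z=0$ the bound follows by reflection. Only $O(\ell)$ such ranges meet the gaps, since $|\Gamma_k|\ge e^{-\ell}$. The same argument applies to $1-w_k$ on the gaps to the right. Using the bounds on $\chi$, we find

$$\sum_{j\ge1}|t_{jk}|\le C\ell\varepsilon\to0,\qquad |t_{0k}|\le C\sum_l(2^{-l/2}+\varepsilon)\le C .$$

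If $\Gamma_k\to z'>\eta_1$, the part of $t_{0k}$ from $[\eta_1-r,\eta_1]$ is at most $C_{z'}(\sqrt r+\varepsilon)$. On the rest of $\Delta_0$, derivatives converge by B.2 and reflection. Hence $t_{0k}\to-\int_0^{\eta_1}\sin\hat\delta\;\partial_\perp w^{z'}dz$.

### C. The initial data of Theorem 3.4

**Closeness to the dn wave.** Let $\mathcal T_0$ be the subtorus on which the band angles equal those of $L_*$. By parity it is invariant under the $x$ flow. It suffices to prove

$$\sup_{\mathcal T_0}|\psi-\psi_{\rm dn}(\Phi/k_0)|\to0. \tag{C.1}$$

Conjugating the coefficients of $L$ fixes the gap angles and reverses the band angles. It fixes $L_*$, so it fixes every point of $\mathcal T_0$. Thus on $\mathcal T_0$ the polynomials $A$ and $B$ are real, $\deg B\le N-2$, and

$$A(z)A(-z)+B^2=y^2,\qquad\sum\mu_j^2=\sum a_j^2 .$$

Real zeros of $A$ cannot enter the open bands, where $y^2<0$. At $L_*$ there is one zero in each $\pm\Delta_j$ with $j\ge1$, one zero $\sigma\in[-\eta_1,\eta_1]$, and one zero $\tau\le-\eta_2$. By connectedness this holds throughout $\mathcal T_0$. Since $\sum_{j\ge1}|\Delta_j|\to0$,

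$$\psi=-\sigma-\tau+o(1),\qquad\sigma^2+\tau^2=\eta_1^2+\eta_2^2+o(1).$$

Take any sequence of points of $\mathcal T_0$ along which $\sigma$ and $\tau$ converge. Locally uniformly off $\pm J$,

$$A\hat y/y\to\hat A=(z-\sigma)(z-\tau),\qquad (B\hat y/y)^2\to\hat y^2-\hat A(z)\hat A(-z)=\text{const}.$$

Along a subsequence, $B\hat y/y$ therefore tends to a real constant $\hat B$. The pair $(\hat A,\hat B)$ is a point of the $N=2$ torus with $\hat\psi=-\sigma-\tau>0$. Hence $\hat\psi=\psi_{\rm dn}(\hat\Phi/k_0)$.

It remains to show that $\Phi\to\hat\Phi$. All periods of $du$ have real part in $2\pi\mathbb Z$, and $Z_u$ is real. So $Z_u=\sum_j\pm\chi(\mu_j)$ modulo $2\pi$, with signs given by the sheets. The slit estimate and (3.8) give $\sum_{j\ge1}\max_{\Delta_j}\chi\to0$. As $\chi(-z)=\pi-\chi(z)$, the zeros in the small gaps contribute $(M-1)\pi+o(1)$.

The contributions of $\sigma$ and $\tau$ converge to their hatted values. Their sheets are determined by $B/y$, and the sheet is irrelevant if the limit is a branch point. This proves (C.1).

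**Nonresonance.** Fix a nonzero integer combination of the $dW_k^-$ and write it as $iz\,r(z^2)\,dz/y$. By Lemma 2.1, its angle is invariant under both phase rotations and the $t$ flow exactly when $\deg r\le M-3$.

Suppose this holds on a set of $(a_2,\dots,a_{N-1})$ of positive measure. By analyticity it holds identically. Differentiate with respect to $a_j^2$ the constant integrals over the $M-1$ bands that do not end at $a_j$. This shows that

$$(z^2-a_j^2)\,\partial_{a_j^2}r+\tfrac12r$$

vanishes somewhere in each of these bands. Its degree in $z^2$ is at most $M-2$, so it is identically zero. Thus $r(a_j^2)=0$ for $2\le j\le N-1$, which forces $r=0$, a contradiction. The exceptional set is therefore a countable union of null sets.

### D. Elliptic integrals

The inverse of $\hat u$ is $z=\eta_1\operatorname{sn}(2K\hat u/\pi;\tilde m)$. It has a pole at $iH$ with residue $k_0/2$, and satisfies $z^3=\frac{k_0^2}8z''+\frac\Omega4z$.

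Let $g=\hat f_q$ for even $n$ and $g=z^q$ for odd $n$, regarded as functions of $\hat u$. Then

$$\frac4\pi\int_0^{\pi/2}g\,\sin n\hat u\;d\hat u=b_n^{(q)}. \tag{D.1}$$

To see this, note that $g$ is odd, that $g(\hat u+\pi)=(-1)^ng(\hat u)$, and that $g$ has the principal part of $z^q$ at $iH$. The difference $g(\hat u+2iH)-g(\hat u)$ is constant, and it is zero for odd $n$. Integrating $ge^{in\hat u}$ around $[-\pi/2,\pi/2]\times[0,2H]$ shows that the left side of (D.1) equals

$$\frac2{\sinh nH}\operatorname*{Res}_{\hat u=iH}z^qe^{in(\hat u-iH)} .$$

This residue gives (3.4).
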